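\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exa}[defi]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}

\begin{document}
\title{(Co)homological Dimension and Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Shalom and Sauer, the cohomological and the homological
dimension over a commutative ring $R$ cannot decrease along a uniform embedding
$\Lambda\to\Gamma$ of countable groups, provided that the dimension of
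$\Lambda$ is finite, or that $\Lambda$ is amenable and $\QQ\subset R$. We give
a short proof modelled on that of Maschke's theorem: a linear map which fills
cycles is pulled back from $\Gamma$ to $\Lambda$ and then averaged. The argument
treats both dimensions at once and takes place entirely in standard
resolutions.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Why should a map between groups which ignores the multiplication force an
inequality between their cohomological dimensions? The first result of this
kind, for quasi-isometric groups with strong finiteness properties, is due to
Gersten~\cite{Ger}. Shalom~\cite{Sha} and Sauer~\cite{Sau} later obtained such
inequalities for the following much larger class of maps.

\begin{defi}\label{def:uniform}
A map $\phi:\Lambda\to\Gamma$ of countable groups is a \textbf{uniform
embedding} if for every subset $S\subset\Lambda\times\Lambda$
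\begin{equation}\label{eq:uniform}
\{\alpha^{-1}\beta;\ (\alpha,\beta)\in S\}\text{ is finite}
\iff
\{\phi(\alpha)^{-1}\phi(\beta);\ (\alpha,\beta)\in S\}\text{ is finite.}
\end{equation}
\end{defi}

This is equivalent to the formulation with sequences
in~\cite[definition~1.1]{Sau}, since a set is infinite exactly when it contains
a sequence tending to infinity. Our purpose is to give an elementary proof of
the main theorem of that paper~\cite[theorem~1.2]{Sau}. We write $\cd_R(G)$
and $\hd_R(G)$ for the cohomological and the homological dimension of a group
$G$, that is, the projective and the flat dimension of the trivial
$RG$-module~$R$.

\begin{thm}[Shalom, Sauer]\label{thm:main}
Let $\phi:\Lambda\to\Gamma$ be a uniform embedding of countable groups, let $R$
be a commutative ring, and let $\dim$ denote either $\cd_R$ or $\hd_R$. Then
\[\dim\Lambda\le\dim\Gamma\]
under each of the following hypotheses.
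\begin{enumerate}[(i)]
\item $\dim\Lambda<\infty$.
\item $\Lambda$ is amenable and $\QQ\subset R$.
\end{enumerate}
\end{thm}

Case (ii) for $\cd_R$ is due to Shalom~\cite[theorem~1.5]{Sha}, and the other
three cases to Sauer. Solvable groups are amenable, and their Hirsch rank $h$
equals $\hd_\QQ$ by Stammbach's theorem~\cite{Sta}. So, as in~\cite{Sau}, one
gets the following.

\begin{cor}
If a countable solvable group $\Lambda$ embeds uniformly into a countable
solvable group $\Gamma$, then $h(\Lambda)\le h(\Gamma)$.
\end{cor}

The separate results of~\cite{Sau} on cohomology rings and Novikov--Shubin
invariants are not treated here.

\smallskip
Let us describe the earlier proofs. Sauer passes from $\phi$ to a topological
coupling, then to an isomorphism of groupoids, and then through Morita theory
to induction maps in homology and cohomology. Li~\cite{Li} has two further
proofs. One rests on the Morita invariance of groupoid (co)homology. The other,
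which is the closest to ours, works with bar complexes. It transports a class
of coefficient modules from one group to the other and shows that $\phi$
induces isomorphisms in homology and in cohomology with these coefficients.
Margolis~\cite[theorem~C and corollary~D]{Mar} recovers (i) for $\cd_R$ from
his homological algebra over metric spaces. Weis~\cite[section~6]{Weis} gives
an algebraic version of Gersten's argument for quasi-isometric groups of type
$FP$ over $R$.

The proof below constructs no coefficient modules and compares no (co)homology
groups. The inequality $\dim\Gamma\le n$ says that $n$-cycles can be filled in
a linear and equivariant way. We pull such a filling back to $\Lambda$ by a
nearest point retraction. The result need not be equivariant, but its
conjugates take only finitely many values on each chain, so they can be
averaged against a finitely additive measure. For amenable $\Lambda$ this is
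the whole proof. The point in case (i) is that \emph{every} group has a
suitable measure with operator values: cut a chain into pieces according to the
first vertices of its simplices. This measure does not commute with the
boundary operator, and the finiteness of $\dim\Lambda$ compensates for that.
The only results we quote are the textbook facts stated in the proof of
lemma~\ref{lem:criterion}.

Several ingredients are borrowed. Making $\phi$ injective by means of a finite
factor, and making an invariant mean rational, are devices of Shalom which also
appear in~\cite{Sau}. Working in the top degree in case (i) follows Sauer. The
use of finitely valued functions on the group in place of a compact dynamical
system is taken from~\cite{Li}. Non-equivariant retractions onto cycles serve
as witnesses of dimension in~\cite{Mar}, and pulled-back cochains are averaged
over an amenable group in Young's account~\cite{You} of Shalom's work. Finally,
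the operator-valued average is a version for infinite groups of the trace in
Higman's projectivity criterion~\cite{Hig}.

\tableofcontents

\section{Fillings and Uniform Embeddings}

We fix $R$ and one of the two meanings of $\dim$. The following convention lets
us treat both together: if $\dim=\cd_R$, every set is called \textbf{small}; if
$\dim=\hd_R$, the \textbf{small} sets are the finite ones. In either case a
union of finite sets indexed by a small set is small.

\subsection{Dimension in terms of fillings}

For a non-empty set $X$ and $n\ge-1$ let $C_n(X)$ be the free $R$-module on
$X^{n+1}$, so that $C_{-1}(X)=R$, and put
\[\partial(x_0,\dots,x_n)=\sum_{k=0}^n(-1)^k(x_0,\dots,\widehat{x_k},\dots,x_n).\]
This complex is exact, since prefixing a fixed point of $X$ contracts it. We
write $Z_n(X)\subset C_n(X)$ for the kernel of $\partial$. A map of sets induces
a chain map, which we denote by the same letter. If a group $G$ acts freely on
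$X$, the modules $C_n(X)$, $n\ge0$, form a free $RG$-resolution of~$R$.

\begin{defi}
An $R$-linear map $s:C_n(X)\to C_{n+1}(X)$ \textbf{fills} a subset
$T\subset Z_n(X)$ if $\partial s(z)=z$ for all $z\in T$.
\end{defi}

\begin{lem}\label{lem:criterion}
Let $G$ act freely on a non-empty set $X$, and let $n\ge0$. Then $\dim G\le n$
if and only if every small subset of $Z_n(X)$ is filled by some $RG$-linear
map.
\end{lem}

\begin{proof}
We omit $X$ from the notation. By dimension shifting, $\cd_R(G)\le n$ if and
only if $C_n/Z_n$ is projective over $RG$, and $\hd_R(G)\le n$ if and only if
it is flat~\cite[lemmas~4.1.6 and~4.1.10]{Weibel}. Over any ring, a quotient
$F/K$ of a free module $F$ is projective if and only if some homomorphism
$F\to K$ fixes $K$ pointwise. It is flat if and only if each finite subset of
$K$ is fixed pointwise by some homomorphism $F\to K$ (Villamayor's
criterion~\cite[theorem~4.23]{Lam}). Finally, as $C_n$ is free and
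$\partial:C_{n+1}\to Z_n$ is onto, the $RG$-linear maps $C_n\to Z_n$ are
exactly the maps $\partial s$ with $s:C_n\to C_{n+1}$ linear over $RG$.
\end{proof}

\subsection{Pulling back a filling}

\begin{defi}
A function on $\Lambda$ is \textbf{simple} if it takes finitely many values.
For an $R$-linear map $s:L\to M$ between $R\Lambda$-modules and
$\lambda\in\Lambda$ put $s_\lambda(c)=\lambda s(\lambda^{-1}c)$. We call $s$
\textbf{tame} if $\lambda\mapsto s_\lambda(c)$ is simple for every $c\in L$.
\end{defi}

\begin{lem}\label{lem:pullback}
Let $\phi:\Lambda\to\Gamma$ be a uniform embedding, let $\dim\Gamma\le n$, and
let $T\subset Z_n(\Lambda)$ be small. Then there is a tame map
$s:C_n(\Lambda)\to C_{n+1}(\Lambda)$ such that every $s_\lambda$ fills~$T$.
\end{lem}

\begin{proof}
By~\eqref{eq:uniform}, applied to the pairs with $\phi(\alpha)=\phi(\beta)$,
the fibres of $\phi$ have at most $N$ elements for some $N<\infty$. Numbering
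each fibre lifts $\phi$ to an injection
\[\iota:\Lambda\longrightarrow X=\Gamma\times\{1,\dots,N\}.\]
Let $\Gamma$ act on $X$ by left multiplication in the first factor. Fix an
injection $|\cdot|:\Gamma\to\{0,1,2,\dots\}$ with $|1|=0$. Define
$\pi:X\to\Lambda$ by choosing for $\pi(\gamma,j)$ an element $\mu\in\Lambda$
which minimizes $|\gamma^{-1}\phi(\mu)|$. At the point $\iota(\lambda)$ we
choose $\mu=\lambda$, so that $\pi\iota=\id$. Now recentre both maps at
$\lambda\in\Lambda$:
\[\iota^\lambda(x)=\phi(\lambda)^{-1}\iota(\lambda x),\qquad
\pi^\lambda(y)=\lambda^{-1}\pi(\phi(\lambda)y)\qquad(x\in\Lambda,\ y\in X).\]
We still have $\pi^\lambda\iota^\lambda=\id$.

For fixed $x$ and $y$, both expressions are simple functions of $\lambda$.
Indeed, the first coordinate of $\iota^\lambda(x)$ is
$\phi(\lambda)^{-1}\phi(\lambda x)$, which takes finitely many values
by~\eqref{eq:uniform}. If $y=(\gamma,j)$ and $\mu=\pi(\phi(\lambda)y)$, then
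comparing the minimizer $\mu$ with $\lambda$ gives
\[|\gamma^{-1}\phi(\lambda)^{-1}\phi(\mu)|\le|\gamma^{-1}|.\]
So $\phi(\lambda)^{-1}\phi(\mu)$ takes finitely many values, and
by~\eqref{eq:uniform} so does $\lambda^{-1}\mu=\pi^\lambda(y)$. A chain involves
only finitely many points, hence $\iota^\lambda(c)$ and $\pi^\lambda(d)$ are
also simple functions of $\lambda$ for fixed chains $c$ and $d$.

In particular, $\{\iota^\lambda(z);\ z\in T,\ \lambda\in\Lambda\}$ is a small
subset of $Z_n(X)$. By lemma~\ref{lem:criterion} it is filled by an
$R\Gamma$-linear map $u$. Put $s=\pi u\iota$. Since $u$ commutes with
$\phi(\lambda)$, we have
\[s_{\lambda^{-1}}=\pi^\lambda u\,\iota^\lambda.\]
For fixed $c$ the chain $u\iota^\lambda(c)$ takes finitely many values $d$, and
for each of these $\pi^\lambda(d)$ takes finitely many values. Thus $s$ is tame.
For $z\in T$ we get
\[\partial s_{\lambda^{-1}}(z)=\pi^\lambda\partial u\,\iota^\lambda(z)
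=\pi^\lambda\iota^\lambda(z)=z.\qedhere\]
\end{proof}

\section{The Average of a Tame Map}

\begin{defi}
An \textbf{equivariant measure} for an $R\Lambda$-module $M$ is a finitely
additive map $\nu$ from the subsets of $\Lambda$ to $\End_R(M)$ such that
\[\nu(\Lambda)=\id,\qquad\nu(\mu A)=\mu\,\nu(A)\,\mu^{-1}
\qquad(\mu\in\Lambda,\ A\subset\Lambda).\]
For a simple function $f:\Lambda\to M$ choose a finite partition
$\Lambda=\bigsqcup_kA_k$ such that $f$ has a constant value $m_k$ on each
$A_k$, and put
\[\int f\,d\nu=\sum_k\nu(A_k)\,m_k.\]
\end{defi}

Passing to common refinements shows that the integral is independent of the
partition and $R$-linear in $f$. The integral of a constant function is its
value. We need two such measures.

\begin{exa}\label{ex:vertex}
Let $\Lambda$ be any group and $M=C_{n+1}(\Lambda)$, $n\ge0$. An equivariant
measure is given by
\[\nu(A)(x_0,\dots,x_{n+1})=
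\begin{cases}(x_0,\dots,x_{n+1})&\text{if }x_0\in A,\\
0&\text{otherwise.}\end{cases}\]
\end{exa}

\begin{exa}\label{ex:mean}
Let $\Lambda$ be amenable and $\QQ\subset R$. Take a left invariant, finitely
additive probability measure on the subsets of $\Lambda$ and compose it with a
$\QQ$-linear map $\RR\to\QQ$ fixing~$1$. The resulting rational numbers
$\nu(A)$, acting as scalars, form an equivariant measure for every $M$.
\end{exa}

\begin{lem}\label{lem:average}
If $s:L\to M$ is tame and $\nu$ is an equivariant measure for $M$, then the
\textbf{average}
\[\overline{s}:L\longrightarrow M,\qquad
\overline{s}(c)=\int s_\lambda(c)\,d\nu(\lambda),\]
is $R\Lambda$-linear.
\end{lem}

\begin{proof}
It is $R$-linear because the integral is. Let $\mu\in\Lambda$, and suppose that
$s_\lambda(c)=m_k$ for $\lambda\in A_k$. Since
$s_{\mu\lambda}(\mu c)=\mu s_\lambda(c)$, we have $s_\lambda(\mu c)=\mu m_k$ for
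$\lambda\in\mu A_k$. Therefore
\[\overline{s}(\mu c)=\sum_k\nu(\mu A_k)\,\mu m_k
=\mu\sum_k\nu(A_k)\,m_k=\mu\,\overline{s}(c).\qedhere\]
\end{proof}

\section{Uniform Embeddings and (Co)homological Dimension}

\subsection{Proof of theorem~\ref{thm:main}}

We begin with (i). Suppose to the contrary that
\[\dim\Gamma<\dim\Lambda=n+1<\infty.\]
Let $T\subset Z_n(\Lambda)$ be small, and take $s$ from
lemma~\ref{lem:pullback}. The set
\[D=\{s_\lambda(z)-s(z);\ z\in T,\ \lambda\in\Lambda\}\]
is small because $s$ is tame, and it lies in $Z_{n+1}(\Lambda)$ because every
$s_\lambda$ fills $T$. As $\dim\Lambda\le n+1$, lemma~\ref{lem:criterion}
provides an $R\Lambda$-linear map $t$ which fills $D$. The $R\Lambda$-linear
endomorphism $q=\id-\partial t$ of $C_{n+1}(\Lambda)$ then vanishes on $D$ and
satisfies $\partial q=\partial$.

Since $(qs)_\lambda=qs_\lambda$, the map $qs$ is tame. Average it with the
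measure of example~\ref{ex:vertex}. For $z\in T$ the integrand
$qs_\lambda(z)=qs(z)$ is constant, so
\[\partial\,\overline{qs}(z)=\partial qs(z)=\partial s(z)=z.\]
Thus $T$ is filled by $\overline{qs}$, which is $R\Lambda$-linear by
lemma~\ref{lem:average}. As $T$ was an arbitrary small set,
lemma~\ref{lem:criterion} gives $\dim\Lambda\le n$, a contradiction.

\smallskip
For (ii) we may assume that $n=\dim\Gamma$ is finite. Again let
$T\subset Z_n(\Lambda)$ be small and take $s$ from lemma~\ref{lem:pullback}.
Average $s$ with the measure of example~\ref{ex:mean}. Scalars commute with
$\partial$, so for $z\in T$
\[\partial\,\overline{s}(z)=\int\partial s_\lambda(z)\,d\nu(\lambda)
=\int z\,d\nu=z.\]
Lemmas~\ref{lem:average} and~\ref{lem:criterion} now give $\dim\Lambda\le n$.
\qed

\subsection{Remarks}

Lemma~\ref{lem:pullback} needs neither (i) nor (ii). These hypotheses only
ensure that a filling survives averaging. Some hypothesis is necessary:
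$\ZZ/2$ embeds uniformly into the trivial group, and both of its dimensions
over $\ZZ$ are infinite.

The commutativity of $R$ was not used. Hence theorem~\ref{thm:main} holds over
every unital ring, with both dimensions defined by resolutions of left modules.

\end{document}
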